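\documentclass[11pt, reqno]{amsproc}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\let\div\relax
\DeclareMathOperator{\div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{A short proof of the convergence of temperature in fibered magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady heat conduction in a strongly magnetized plasma whose magnetic field is tangent to nested tori. Drivas, Ginsberg and Grayer showed that, under a quantitative ergodicity condition with exponent $c$, the temperature converges in $H^1$ to a function of the flux label as the transverse diffusivity $\ve$ vanishes. We give a short proof, based on a single inequality for the error. It yields the rate $\ve^{c/(2+c)}$ for the squared $H^1$ error for every $c$, which is what the original argument establishes. When $c<2$ it yields the same rate for the error itself, which is what was originally stated. Explicit examples show that this stronger statement is false for $c>2$.
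\end{abstract}

\maketitle

\section{Introduction}

In a strongly magnetized plasma, heat travels far more easily along the magnetic field $B$ than across it. Write
\[
 b=\tfrac{B}{|B|},\qquad \nabla_b=b\cdot\nabla,\qquad \nabla_B=B\cdot\nabla,\qquad \nabla_b^\perp=\nabla-b\nabla_b .
\]
In Braginskii's model \cite{Braginskii}, the steady temperature between two walls $S_\pm$ held at constant temperatures $T_\pm$ solves
\begin{equation}\label{ADE}
 \div(b\nabla_b T_\ve+\ve\nabla_b^\perp T_\ve)=0\quad\text{in } D,\qquad T_\ve=T_\pm\quad\text{on } S_\pm ,
\end{equation}
where $0<\ve\le1$ is the ratio of the transverse to the parallel diffusivity. For small $\ve$, the isotherms are used to detect the invariant surfaces of $B$, see \cite{HB,PHH}. The limit $\ve\to0$ has been studied in the numerical literature \cite{Degond}, and by averaging methods in the parabolic case \cite{Bostan}.

We work in the setting of Drivas--Ginsberg--Grayer \cite{DGG}. Let $D\subset\R^d$, $d\ge2$, be bounded, and let $\psi$ be a smooth function on $\overline D$ without critical points. Its level sets $S_s=\{\psi=s\}$, for $s\in I=[\psi_-,\psi_+]$, are assumed to be $(d-1)$-dimensional tori, and $\pa D$ consists of the two walls $S_\pm=S_{\psi_\pm}$. A bounded, nonvanishing, divergence-free field $B$ is \emph{fibered} by $\psi$ if $B\cdot\nabla\psi=0$. Unless we say otherwise, $B$ need only be Borel measurable, and $T_\ve\in H^1(D)$ is the weak solution of \eqref{ADE}.

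Fix angles $\theta$ such that $(\psi,\theta):\overline D\to I\times\T^{d-1}$ is a diffeomorphism, for instance by transporting angles on $S_-$ along $\nabla\psi/|\nabla\psi|^2$. With Fourier coefficients taken in $\theta$, put $\|u\|_{\dot H^{\gamma}(S_s)}^2=\sum_{k\ne0}|k|^{2\gamma}|\widehat u(k)|^2$. The ergodic and non-ergodic values of $\psi$ are
\begin{align*}
 E(\gamma,M)&=\big\{s\in I:\ \|u\|_{\dot H^{-\gamma}(S_s)}\le M\|\nabla_Bu\|_{L^2(S_s)}\ \text{ for all } u\in H^1(S_s)\big\},\\
 N(\gamma,M)&=I\setminus E(\gamma,M).
\end{align*}
Let $\mu$ denote Lebesgue (outer) measure on $I$.

\begin{defi}
An exponent $c>0$ is \emph{admissible} if $M^c\mu(N(\gamma,M))\to0$ as $M\to\infty$, for some $\gamma>0$. The \emph{ergodicity condition} of \cite{DGG} is that some exponent is admissible.
\end{defi}

Since $\mu(I)<\infty$, an admissible exponent satisfies, for some $K$ and $\gamma$,
\begin{equation}\label{tail}
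 \mu(N(\gamma,M))\le KM^{-c}\qquad\text{for all } M>0 .
\end{equation}
This is all we use. The limiting temperature is $T_0=\Theta(\psi)$, where
\begin{equation}\label{effective}
 (\Gamma\Theta')'=0,\qquad \Theta(\psi_\pm)=T_\pm,\qquad \Gamma(s)=\int_{S_s}|\nabla\psi|\,\rmd\mathscr H^{d-1}.
\end{equation}

\begin{theorem}\label{main}
Let $d\ge2$, let $B$ be fibered by $\psi$, and suppose that \eqref{tail} holds. Then $T_\ve\to T_0$ in $H^1(D)$. Moreover, with $C$ independent of $\ve\in(0,1]$,
\begin{alignat}{2}
 \|T_\ve-T_0\|_{H^1(D)}&\le C\ve^{\frac{c}{2+c}}&&\qquad\text{if } c<2,\label{rate}\\
 \|T_\ve-T_0\|_{H^1(D)}^2&\le C\ve^{\frac{c}{2+c}}&&\qquad\text{for every } c>0.\label{ratesq}
\end{alignat}
\end{theorem}

The proof is in \S\ref{secmain}. It starts from two ingredients of \cite{DGG}: the energy identity, and the pairing of $\dot H^\gamma$ with $\dot H^{-\gamma}$ on a torus. In \cite{DGG} one then fixes a threshold $M$, splits $D$ into ergodic and non-ergodic parts, proves a product estimate, absorbs the two resulting terms and optimizes in $M$. We replace these steps by one observation. Each torus contributes to the energy identity at most a multiple of the error itself, and at most a multiple of $\ve M^2$ if its label lies in $E(\gamma,M)$. Integrating the distribution function of these contributions bounds the error in terms of itself, and the rate can be read off. Closing an estimate in this way is familiar from variational source conditions in regularization theory, see e.g.\ \cite{Flemming}.

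Theorem \ref{main} contains two bounds because the statement and the proof in \cite{DGG} differ by a square. (We refer throughout to the arXiv version.) Theorem 1.1 there asserts \eqref{rate} with $c$ the largest admissible exponent, the value $c=\infty$ included. Its proof rests on Proposition 2.1 there, which controls \emph{squared} norms and gives \eqref{ratesq}. Thus Theorem \ref{main} recovers what is proved in \cite{DGG} for every $c$, and proves the stronger stated bound for $c<2$. No argument can give the stated bound in general, as we show in \S\ref{secex}.

\begin{prop}\label{examples}
There are a shell $D\subset\R^3$, a function $\psi$ and values $T_\pm$ with the following properties.
\begin{enumerate}
\item[(i)] For some smooth fibered field, every exponent is admissible, and yet $\|T_\ve-T_0\|_{H^1}\ge\kappa\ve^{3/4}$ for all $\ve\in(0,1]$, with $\kappa>0$.
\item[(ii)] For each $c>0$ there is a fibered field, smooth on each of countably many subshells, whose largest admissible exponent is $c$, and for which $\|T_\ve-T_0\|_{H^1}\ge\ve^{\frac{3c}{4+4c}+o(1)}$ along a sequence $\ve\to0$.
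\end{enumerate}
\end{prop}

Since $\frac{3c}{4+4c}<\frac{c}{2+c}$ exactly when $c>2$, the bound \eqref{rate} fails for every $c>2$, and by (i) it fails for smooth fields when $c=\infty$. The obstruction is a boundary layer at the wall, of the kind analyzed on a square by Lin--Zhou \cite{LZ}. For smooth fields in the physical dimensions, the restriction $c<2$ excludes only this false case $c=\infty$, as we show in \S\ref{secsmooth}.

\begin{prop}\label{dichotomy}
Let $d\in\{2,3\}$, and let the fibered field $B$ be smooth and nonvanishing on $\overline D$. If some $c\ge1$ is admissible, then every exponent is admissible.
\end{prop}

We do not decide the unsquared bound at the endpoint $c=2$, where we lose a logarithm, nor for smooth fields in dimension $d\ge4$ with a finite largest exponent $c>2$, if such fields exist. The bound \eqref{ratesq} covers both cases. Neither Proposition \ref{examples} nor Proposition \ref{dichotomy} is used in the proof of Theorem \ref{main}.

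\section{Proof of Theorem \ref{main}}\label{secmain}

Let $\rho=T_\ve-T_0\in H^1_0(D)$ and $X=\|\nabla\rho\|_{L^2(D)}$. By Poincar\'e's inequality, $\|\rho\|_{H^1}\le CX$. Write $\rmd x=J\,\rmd s\,\rmd\theta$ and $G=J\Delta T_0$, which is a smooth function on $I\times\T^{d-1}$. By the divergence theorem and \eqref{effective},
\[
 \int_{\psi_-}^{s}\int_{\T^{d-1}}G\,\rmd\theta\,\rmd s'=\int_{\{\psi<s\}}\Delta T_0\,\rmd x=(\Gamma\Theta')(s)-(\Gamma\Theta')(\psi_-)=0
\]
for all $s$, so $G$ has mean zero on every torus. Since $\nabla_bT_0=0$, the weak form of \eqref{ADE} is
\begin{equation}\label{weak}
 \int_D\big(\ve^{-1}\nabla_b\rho\,\nabla_bv+\nabla_b^\perp\rho\cdot\nabla_b^\perp v\big)\,\rmd x=\int_Dv\,\Delta T_0\,\rmd x,\qquad v\in H_0^1(D).
\end{equation}

\begin{prop}\label{key}
For each $\gamma>0$ there is $A>0$ such that, for all $\ve\in(0,1]$,
\begin{equation}\label{master}
 X^2\le\int_0^{2AX}\mu\Big(N\big(\gamma,A^{-1}\sqrt{t/\ve}\,\big)\Big)\,\rmd t .
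\end{equation}
\end{prop}

\begin{proof}
For almost every $s$ we have $\rho(s,\cdot)\in H^1(S_s)$, and we consider only such $s$. Set
\[
 f(s)=\int_{\T^{d-1}}G\rho\,\rmd\theta,\qquad g(s)=\Big(\int_{\T^{d-1}}|\nabla_b\rho|^2J\,\rmd\theta\Big)^{1/2},\qquad h=2f-\ve^{-1}g^2 .
\]
Take $v=\rho$ in \eqref{weak}. The right side is $\int_If$. The left side is at least $X^2$, and also at least $\ve^{-1}\int_Ig^2$. Adding these two inequalities gives
\begin{equation}\label{energy}
 X^2\le\int_Ih\,\rmd s .
\end{equation}
We bound $f$ in two ways, with $A$ a sufficiently large constant. Since $\rho$ vanishes on $S_-$,
\begin{equation}\label{across}
 |f(s)|\le\int_I\int_{\T^{d-1}}|\pa_s(G\rho)|\,\rmd\theta\,\rmd s'\le AX .
\end{equation}
Since $G(s,\cdot)$ has mean zero and $|\nabla_B\rho|\le\|B\|_{L^\infty}|\nabla_b\rho|$, for $s\in E(\gamma,M)$ we also have
\begin{equation}\label{along}
 |f(s)|\le C\|G\|_{\dot H^\gamma(S_s)}\|\rho\|_{\dot H^{-\gamma}(S_s)}\le AMg(s).
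\end{equation}
Hence $h\le2AX$ on $I$, and $h\le2AMg-\ve^{-1}g^2\le\ve A^2M^2$ on $E(\gamma,M)$. For $t>0$, the set $\{h>t\}$ is therefore empty if $t\ge2AX$, and is always contained in $N(\gamma,A^{-1}\sqrt{t/\ve})$. Now use \eqref{energy} and $\int_Ih\le\int_0^\infty\mu(\{h>t\})\,\rmd t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $c<2$, then \eqref{tail} and \eqref{master} give
\[
 X^2\le KA^c\ve^{c/2}\int_0^{2AX}t^{-c/2}\,\rmd t=C\ve^{c/2}X^{1-c/2},
\]
that is, $X\le C\ve^{c/(2+c)}$. This is \eqref{rate}. For arbitrary $c>0$, the exponent $c'=\frac{2c}{4+c}$ is less than both $c$ and $2$, so \eqref{tail} and \eqref{rate} hold with $c'$. As $\frac{2c'}{2+c'}=\frac{c}{2+c}$, squaring gives \eqref{ratesq}, and with it the convergence.
\end{proof}

\begin{remark}
Inequality \eqref{master} shows that $X\le2A\mu(I)$. Its integrand is at most $C\min\{1,(\ve/t)^{c/2}\}$, so it also gives $X^2\le C\ve\log(2/\ve)$ when $c=2$, and $X^2\le C\ve$ when $c>2$.
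\end{remark}

\begin{remark}
For $c<2$, a small change gives the best possible exponent. Let $Y=X^2+\|f\|_{L^1}$. By \eqref{energy}, $Y\le\int_I(3|f|-\ve^{-1}g^2)$. Since $f(\psi_-)=0$ and $\|f'\|_{L^2}\le CX$, we may replace \eqref{across} by
\[
 |f(s)|^{3/2}\le\tfrac32\|f\|_{L^1}^{1/2}\|f'\|_{L^2}\le CY .
\]
Thus $3|f|-\ve^{-1}g^2$ is at most $CY^{2/3}$ on $I$, and at most $C\ve M^2$ on $E(\gamma,M)$. The argument above gives $Y\le C\ve^{c/2}Y^{(2-c)/3}$, and so
\[
 \|T_\ve-T_0\|_{H^1(D)}\le C\ve^{\frac{3c}{4+4c}}\qquad\text{if } c<2 .
\]
This exponent is optimal by Proposition \ref{examples}(ii). It is strictly larger than $\frac{c}{2+c}$. Consequently, if the supremum of the admissible exponents is less than $2$, then \eqref{rate} holds with $c$ equal to that supremum, even when it is not attained.
\end{remark}

\section{Proof of Proposition \ref{examples}: the boundary layer}\label{secex}

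Let $D$ be the shell of points $(R\cos\phi,R\sin\phi,r\sin\theta)$ with $R=3+r\cos\theta$ and $1<r<2$. Take $\psi=r$, $T_-=0$ and $T_+=\log2$. Then $J=rR$ and $\Gamma(r)=12\pi^2r$, so
\[
 T_0=\log r,\qquad G=J\Delta T_0=\cos\theta .
\]
Given a measurable function $n:[1,2]\to\{1,2,\dots\}$, define
\[
 B=\frac1R\big(\pa_\phi+\iota(r)\pa_\theta\big),\qquad \iota(r)=\frac{\sqrt2}{n(r)} .
\]
The components of $JB$ depend only on $r$, and there is no radial component. Hence $B$ is divergence-free and fibered by $r$. Also $1\le|B|\le3$.

\begin{lemma}\label{layer}
Let $0<\ell\le1\le m$, and suppose that $n(r)\ge m$ for $1<r\le1+\ell$. If $\ve=\ell^2/m^2$, then $X\ge\kappa\ell^{3/2}$, where $\kappa>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $v=\sin(\pi(r-1)/\ell)\cos\theta$ for $r\le1+\ell$, and $v=0$ elsewhere. Then $\|\nabla v\|_{L^2}\le C\ell^{-1/2}$, and \eqref{weak} becomes
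\[
 \int_D\nabla\rho\cdot\nabla v\,\rmd x+(\ve^{-1}-1)\int_D\nabla_b\rho\,\nabla_bv\,\rmd x=4\pi\ell .
\]
We have $\nabla_b=W^{-1/2}(\pa_\phi+\iota\pa_\theta)$ with $W=R^2+\iota^2r^2$. Integrating by parts in the angles,
\[
 \Big|\int_D\nabla_b\rho\,\nabla_bv\,\rmd x\Big|
 =\Big|\int\iota^2\rho\;\pa_\theta\Big(\frac{rR}{W}\pa_\theta v\Big)\rmd r\,\rmd\theta\,\rmd\phi\Big|
 \le\frac{C}{m^2}\int_1^{1+\ell}\!\!\int_{\T^2}|\rho|\,\rmd\theta\,\rmd\phi\,\rmd r\le\frac{C\ell^{3/2}}{m^2}X .
\]
The last step uses $\int_{\T^2}|\rho(r,\cdot)|\le C(r-1)^{1/2}X$, which holds because $\rho=0$ at $r=1$. Therefore $4\pi\ell\le C(\ell^{-1/2}+\ve^{-1}m^{-2}\ell^{3/2})X=2C\ell^{-1/2}X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
We first locate the non-ergodic values. For integers $n\ge1$ and $(p,q)\ne(0,0)$,
\[
 |np+q\sqrt2|\ge\frac{1}{4|(p,q)|}.
\]
Indeed, if the left side is less than $1$, then $q\neq0$ and $|np-q\sqrt2|\le4|q|$, while $|n^2p^2-2q^2|\ge1$. By Parseval's identity, $\|u\|_{\dot H^{-1}(S_r)}\le Cn(r)\|\nabla_Bu\|_{L^2(S_r)}$. Conversely, the function $u=\cos\theta$ shows that $r\in E(\gamma,M)$ forces $n(r)\le CM$. Thus, for every $\gamma>0$,
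\begin{equation}\label{sandwich}
 N(1,M)\subset\{n>M/C\},\qquad \{n>CM\}\subset N(\gamma,M).
\end{equation}

For (i), take $n\equiv1$. The field is smooth, and $N(1,M)$ is empty for large $M$. Lemma \ref{layer} with $m=1$ and $\ell=\sqrt\ve$ gives $X\ge\kappa\ve^{3/4}$.

For (ii), let $\ell_j=j^{-c}/(1+\log j)$ for $j\ge1$. Take $n=j$ on $(1+\ell_{j+1},1+\ell_j]$, and $n(1)=1$. By \eqref{sandwich}, for large $M$ the measure $\mu(N(\gamma,M))$ is bounded below by a positive multiple of $M^{-c}/\log M$ for every $\gamma$, and above by such a multiple when $\gamma=1$. So $c$ is the largest admissible exponent. Apply Lemma \ref{layer} with $m=j$, $\ell=\ell_j$ and $\ve_j=\ell_j^2/j^2=j^{-2-2c+o(1)}$. It gives
\[
 X\ge\kappa\ell_j^{3/2}=j^{-\frac{3c}{2}+o(1)}=\ve_j^{\frac{3c}{4+4c}+o(1)}. \qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{dichotomy}: smooth fields in 2d and 3d}\label{secsmooth}

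If $d=2$, then $B$ is a multiple of $\pa_\theta$ with coefficient bounded away from zero. By Poincar\'e's inequality on the circle, $N(\gamma,M)$ is empty for large $M$.

Let $d=3$, and write $B=B^1\pa_{\theta_1}+B^2\pa_{\theta_2}$. The one-forms $\alpha_s=J(B^1\rmd\theta_2-B^2\rmd\theta_1)$ on $\T^2$ depend smoothly on $s$ and vanish nowhere. They are closed because $\div B=0$, and they satisfy
\begin{equation}\label{wedge}
 \rmd u\wedge\alpha_s=J\,\nabla_Bu\;\rmd\theta_1\wedge\rmd\theta_2 .
\end{equation}
Decompose $\alpha_s=a(s)\cdot\rmd\theta+\rmd H_s$, with $a(s)\in\R^2$ and $H_s$ of mean zero, both smooth in $s$. Evaluating at a maximum of $H_s$ shows that $a(s)\ne0$.

Suppose that $a(s_0)=\lambda k$ for some $s_0\in I$, $\lambda\in\R$ and $k\in\Z^2$. The smooth function $u=\cos(k\cdot\theta+H_{s_0}/\lambda)$ is not constant, and $\rmd u\wedge\alpha_{s_0}=0$. By \eqref{wedge}, $\|\nabla_Bu\|_{L^2(S_s)}\le C|s-s_0|$. So for each $\gamma$ there is $\kappa>0$ such that $N(\gamma,M)$ contains every $s\in I$ with $|s-s_0|<\kappa/M$. This is impossible if some $c\ge1$ is admissible.

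The direction of $a(s)$ is therefore never rational, and by continuity it is constant. Hence the forms $\beta_s=\alpha_s/|a(s)|$ satisfy $\pa_s\beta_s=\rmd w_s$, where $w_s=\pa_s(H_s/|a(s)|)$. We now use Moser's device \cite{Moser}. Since $\beta_s$ vanishes nowhere, there is a smooth vector field $V_s$ on $\T^2$ with $\beta_s(V_s)=-w_s$. Its flow $\Phi_s$, started from the identity at $s=\psi_-$, satisfies
\[
 \pa_s(\Phi_s^*\beta_s)=\Phi_s^*\,\rmd\big(w_s+\beta_s(V_s)\big)=0,\qquad\text{so}\qquad\Phi_s^*\beta_s=\beta_{\psi_-}.
\]
By \eqref{wedge}, $\|\nabla_Bu\|_{L^2(S_s)}$ and $\|\nabla_B(u\circ\Phi_s)\|_{L^2(S_-)}$ are comparable, uniformly in $s$ and $u$. So are $\|u\|_{\dot H^{-\gamma}}$ and $\|u\circ\Phi_s\|_{\dot H^{-\gamma}}$. Indeed, $\|u\|_{\dot H^{-\gamma}}$ is equivalent to the norm of $u$ in $H^{-\gamma}(\T^2)$ modulo constants, and composition with $\Phi_s^{\pm1}$ is uniformly bounded on that space. It follows that $E(\gamma,CM)=I$ as soon as $E(\gamma,M)$ is nonempty. The ergodicity condition provides such $\gamma$ and $M$, so every exponent is admissible. \qed

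\end{document}
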